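# Nonlinear Horizon Dissipation in the Worldline Effective Theory of Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The worldline effective field theory (EFT) describes absorption by a black hole through correlators of multipole operators, usually truncated at two points. We determine the absorption beyond linear response, at leading order in the rate of change of the tide. For a black hole of any subextremal spin in an aligned axisymmetric tide of arbitrary strength, we obtain the rate in closed form. For a nonrotating black hole in a tide with no symmetry, we show that the dissipative three-point coefficients vanish for all multipoles. Nonlinear friction first appears at four points. We compute its scheme-independent part for electric tides with two mirror planes, and show that no redefinition of the tidal moments removes it.

**Keywords.** Black holes, tidal heating, nonlinear response, worldline effective field theory, Ernst potential.

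## 1 Introduction

The gravitational waves from a black hole binary carry a record of the energy that each horizon absorbs from the tidal field of its companion. During the inspiral, this process involves three scales,

$$
\begin{aligned}
M&=\text{size of the black hole},\\
\mathcal T&=\text{time over which the tide changes},\\
\mathcal L&=\text{curvature radius of the tide}.
\end{aligned}
$$

There are therefore two expansion parameters, the rate $\epsilon=M/\mathcal T$ and the strength $M^2/\mathcal L^2$. (*Conventions:* $G=c=1$, the signature is $-+++$, $L$ stands for $\ell$ spatial indices, and angle brackets on indices denote the symmetric traceless part.)

In the EFT introduced in [2] and reviewed by Goldberger [1], the horizon is represented by operators on a worldline. Matching their two-point functions to the absorption probabilities of [3] gives

$$\dot M=\tfrac{16}{45}M^6\big(\dot E_{ab}\dot E_{ab}+\dot B_{ab}\dot B_{ab}\big),\tag{1}$$

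which is of lowest order in both parameters. Ref. [1] identifies higher-point correlators as a source of corrections, but does not determine them.

The linear response has since been carried to higher orders in $\epsilon$ [4]. Work on the expansion in strength has concentrated on the conservative sector. Static Love numbers vanish at quadratic order [5, 6] and for axisymmetric tides [7], but not in general at cubic order [8]. Second-order wave scattering has been computed numerically [9].

The closest result on dissipation is due to Poisson and Vlasov [10]. They found the area growth of a nonrotating hole through order $M^8$, and their formula has no term cubic in the quadrupoles. Their tidal moments, however, are calibrated on the horizon [11]. Since a shift $E_{ab}\to E_{ab}+cM^2E_{c\langle a}E_{b\rangle c}$ changes the coefficient of $E\dot E\dot E$ at will, a further matching is needed to fix the Wilson coefficient.

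The goal of this paper is to perform that matching for all multipoles and to go beyond cubic order. We obtain three results, each at leading order in $\epsilon$.

- *Exact absorption in axisymmetry.* Let $M$ and $a$ be the Kerr parameters corresponding to the area and spin of the hole, with $z_H=\sqrt{M^2-a^2}>0$ and $r_+=M+z_H$. Write the Ernst potential on the symmetry axis as
$$\mathcal E(z)=\frac{(z-M)e^{2u(z)}-ia}{z+M-ia\,e^{2u(z)}},\tag{2}$$
so that $u$ is the complex potential of the applied tide. With the normalizations of sec. 3, for tides of any strength,
$$\boxed{\ \dot M=Mr_+\int_{-1}^{1}dy\,\frac{|\dot u(z_Hy)|^2}{\cos^2\!\big(2\,\mathrm{Im}\,u(z_Hy)\big)}\ }\tag{3}$$
In particular, linear response is exact whenever $u$ is real.

- *No cubic terms.* For a nonrotating hole in an arbitrary tide, with the EFT moments $q_L=E_L+iB_L$ defined in sec. 2,
$$\dot M=\sum_{\ell\ge2}\eta_\ell\,|\dot q_L|^2+O(q^4),\qquad \eta_\ell=\frac{4(\ell+2)!\,(\ell-2)!\,M^{2\ell+2}}{(2\ell+1)\,\ell!\,[(2\ell-1)!!]^3}.\tag{4}$$

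- *A quartic term that cannot be removed.* For an electric quadrupole with fixed principal axes,
$$\dot M=\tfrac{16}{45}M^6\Big[\mathrm{tr}\dot E^2+c_1M^4\,\mathrm{tr}E^2\,\mathrm{tr}\dot E^2+c_2M^4(\mathrm{tr}E\dot E)^2\Big]+O(E^5),\qquad c_2-2c_1=\frac{142}{315}.\tag{5}$$
Eq. (25) gives the extension to all electric multipoles.

In sec. 2 we define the nonlinear friction coefficients. Sec. 3 solves the horizon equations of the full theory and derives Eq. (3). In sec. 4 we match the two descriptions and obtain Eqs. (4) and (5).

As in any derivative expansion, we assume that slowly driven solutions can be expanded in $\epsilon$. For electric tides the moments are those of ordinary dimensional regularization. For magnetic tides, Eq. (4) refers to the duality-preserving variant described below. We do not convert $u$ into regularized EFT moments when $a\neq0$.

## 2 The one-body sector

At distances much larger than $M$, a nonrotating black hole is a worldline with couplings $\int d\tau\,Q_\alpha q^\alpha$. Here the $q^\alpha$ are the real components of the tidal moments, and the $Q_\alpha$ act on the internal states. In a slowly varying tide,

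$$\langle Q_\alpha\rangle=Q^{\rm static}_\alpha(q)-\eta_{\alpha\beta}(q)\,\dot q^\beta+\cdots .\tag{6}$$

The term of order $q^{n-2}$ in $\eta_{\alpha\beta}$ is the part of the retarded $n$-point function that is linear in frequency. The static term is conservative. A tide that is switched on and off therefore deposits the energy

$$\Delta M=\int d\tau\,\eta_{\alpha\beta}(q)\,\dot q^\alpha\dot q^\beta .\tag{7}$$

Because $q(\tau)$ is arbitrary, this observable fixes the symmetric part of $\eta_{\alpha\beta}$, which is what we mean by the dissipative coefficients. As in ordinary thermodynamics [12], it is a metric on the space of driving fields.

Since Eq. (7) already contains two time derivatives, we need to define the moments only for stationary fields,

$$ds^2=-e^{2\phi}(dt-A_idx^i)^2+e^{-2\phi}h_{ij}dx^idx^j .$$

Dualize $A_i$ to the twist potential $\chi$, and write the Ernst potential as $\mathcal E=e^{2\phi}+i\chi=e^{2\Phi}$. The bulk action becomes

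$$S_{\rm bulk}=\frac1{16\pi}\int dt\,d^3x\sqrt h\left[R[h]-\frac{2\,|\partial\Phi|^2}{\cos^2(2\,\mathrm{Im}\,\Phi)}\right].\tag{8}$$

We regulate by continuing the spatial dimension to $d$. For electric tides nothing has been dualized. This is then the usual scheme, with Lagrangian $R[h]-\frac{d-1}{d-2}(\partial\phi)^2$. For magnetic tides, we continue after dualizing.

Self-fields evaluated on the worldline are scaleless, so the hole couples only to the regular external field $\Phi_{\rm ext}$. In a freely falling, nonrotating frame with $t=\tau$, this field and its gradient vanish at the origin. We define

$$q_L=E_L+iB_L=D_{\langle i_1}\cdots D_{i_\ell\rangle}\Phi_{\rm ext}(0),\qquad \ell\ge2,\tag{9}$$

using the connection of the external $h_{ij}$. For $\ell=2,3$ these are the usual Weyl tensor moments, up to the sign convention for $B$. For $\ell\geq4$ they differ from them by $M$-independent products of lower moments, which is a change of operator basis.

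The bulk action is even under $\Phi\to-\Phi$. Only the linear vertex of the mass term $-M\int dt\,e^\phi$ contributes, because any further leg would be evaluated at the origin. Thus, apart from insertions of finite-size operators,

$$\Phi(-M,-q)=-\Phi(M,q),\qquad h_{ij}(-M,-q)=h_{ij}(M,q)\tag{10}$$

at each order in perturbation theory. Minimal subtraction preserves this rule. It was used in [6, 13] to constrain static Love numbers, and we will use it to identify the sources.

## 3 Adiabatic horizon dynamics

### 3.1 Setup

Slice the horizon by a time $v$, and denote $\partial_v$ by a dot. The slices have metric $\gamma_{AB}$ and rotation one-form $\omega_A$. The null generator $\xi=\partial_v+V^A\partial_A$ has surface gravity $\kappa$. Its shear and expansion are given by $\frac12(\dot\gamma+L_V\gamma)=\sigma+\frac12\theta\gamma$. In vacuum they obey the Raychaudhuri and Damour equations [14],

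$$\xi\cdot\partial\theta=\kappa\theta-\tfrac12\theta^2-\sigma_{AB}\sigma^{AB},\tag{11}$$

$$\dot\omega_A+L_V\omega_A+\theta\,\omega_A=D_A\big(\kappa+\tfrac12\theta\big)-D^B\sigma_{AB}.\tag{12}$$

At zeroth order in $\epsilon$, the geometry near the hole is at each $v$ a stationary, analytic vacuum solution with a nondegenerate Killing horizon. Hence $\sigma$ and $\theta$ are $O(\epsilon)$, and $\kappa$ is uniform at leading order. Eq. (11) then gives $\theta=O(\epsilon^2)$, and at the next order $\kappa\theta=\sigma_{AB}\sigma^{AB}$.

The area $\mathcal A=4\pi R^2$ is therefore an adiabatic invariant. We choose coordinates with area element $R^2d\Omega$, so that $V$ is divergence free at leading order. We normalize $v$ so that $\kappa$ has its Kerr value $z_H/R^2$, where $R^2=2Mr_+$. Integrating $\theta$ gives the Hawking–Hartle law [15],

$$\dot M\equiv\frac{\kappa\dot{\mathcal A}}{8\pi}=\frac{R^2}{8\pi}\int d\Omega\,\sigma_{AB}\sigma^{AB}.\tag{13}$$

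Contracting Eq. (12) with any divergence-free vector $W$ gives, at first order in $\epsilon$,

$$\int d\Omega\,W^A\big(\dot\omega_A+L_V\omega_A\big)=\tfrac12\int d\Omega\,\sigma^{AB}L_W\gamma_{AB}.\tag{14}$$

No expansion in the strength of the tide has been made.

### 3.2 Axisymmetric tides

In axisymmetry the spin $J=Ma$ is conserved. Write $d\Omega=dy\,d\varphi$ with $-1\le y\le1$, and let $X=\gamma_{\varphi\varphi}$. The twist potential $Y$ of $\partial_\varphi$ satisfies

$$\partial_yY=-2R^2\omega_\varphi,\qquad Y(1)=0,\qquad Y(-1)=-8J .$$

Take an orthonormal frame with $e_2=\partial_\varphi/\sqrt X$, so that $e_1^y=\sqrt X/R^2$. A regular, axisymmetric, divergence-free vector has $V^y=0$. It follows that $\sigma_{22}=-\sigma_{11}=\dot X/2X$.

The $\varphi$ component of Eq. (12) reads $\dot\omega_\varphi=-R^{-2}\partial_y(X\sigma_{12})$. Integrating from $y=1$ gives $\sigma_{12}=\dot Y/2X$. Eq. (13) becomes

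$$\dot M=\frac{R^2}{8}\int_{-1}^1dy\,\frac{\dot X^2+\dot Y^2}{X^2}.\tag{15}$$

The integrand is the metric of the hyperbolic plane, which also appears in proofs of the area–spin inequality [16].

### 3.3 From the horizon to the axis

We now express $X+iY$ through the exterior field of the instantaneous stationary solution. Let $g$ be the matrix of inner products of $\xi$ (index 1) and $\partial_\varphi$ (index 2). The Weyl coordinates are $\rho=\sqrt{-\det g}$ and its harmonic conjugate $z$. The horizon lies at $\rho=0$, $z=\kappa R^2y=z_Hy$. The upper axis is $\rho=0$, $z>z_H$.

With $U=\rho\,\partial_\rho g\,g^{-1}$, the two twist potentials obey $\partial_z\chi_\xi=-U_{12}$ and $\partial_zY=-U_{21}$. Let $\mathcal E_\xi(z)=-g_{11}+i\chi_\xi$ on the axis, with $\chi_\xi(z_H)=0$. Then $\mathcal E_\xi$ continues analytically to $|z|<z_H$, where

$$(X+iY)\,\mathcal E_\xi=-4(z-z_H)^2 .\tag{16}$$

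This is the rule of Fletcher and Woodhouse for passing between adjacent rods [17]. We include a derivation because its normalization matters here.

Set $\zeta=z+i\rho$. The vacuum equations are the integrability conditions of the linear system [18]

$$\partial_\zeta p=\frac{\rho\,\partial_\zeta g\,g^{-1}}{\rho+i\mu}\,p,\qquad \partial_{\bar\zeta}p=\frac{\rho\,\partial_{\bar\zeta}g\,g^{-1}}{\rho-i\mu}\,p,\qquad \mu=w-z+\sqrt{(w-z)^2+\rho^2},\tag{17}$$

for a two-component vector $p$ and a complex constant $w$. For $\mathrm{Im}\,w>0$ there is a branch point at $\zeta=w$. There $\mu=i\rho$, and the first coefficient has an integrable square-root singularity. Choose the solution with $p^Tg^{-1}p=0$ at this point, specifically

$$\frac{p_2}{p_1}=\frac{g_{12}-\rho}{g_{11}}=\frac{g_{22}}{g_{12}+\rho}.$$

On the complexified line $\zeta=w$, the second equation is $\partial_{\bar\zeta}p=\frac12\partial_{\bar\zeta}g\,g^{-1}p$, which conserves $p^Tg^{-1}p$. The condition can thus be imposed at a fixed $\bar\zeta$, and $p_2/p_1$ is meromorphic in $w$.

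Continue $p$ to $\rho=0$ on the sheet $\mu=2(w-z)$, where $\partial_zp=-Up/\mu$. On the axis, $g_{12}$ and $g_{22}$ are $O(\rho^2)$, so $U_{11}=U_{21}=0$ and $U_{22}=2$. On the horizon the same holds with the indices exchanged. Consequently

$$I_1=\mu\,\frac{p_1}{p_2}-\chi_\xi,\qquad I_2=\mu\,\frac{p_2}{p_1}-Y$$

are constant along the axis and the horizon, respectively. The coefficients in Eq. (17) are bounded near the pole $z=z_H$, so $p$ is continuous there. Evaluating both constants at the pole gives $I_1I_2=4(w-z_H)^2$.

Finally, let $w=z_0+i\rho_0$ approach the axis. On the segment $z=z_0$, $0<\rho<\rho_0$, the ratio $s=\mu p_1/p_2$ obeys a Riccati equation. The term from $U_{22}=2$ cancels against $\partial_\rho\ln\mu=2\rho/(\mu^2+\rho^2)$. All remaining coefficients are $O\big(\rho_0/\sqrt{\rho_0^2-\rho^2}\big)$, so $s$ changes by only $O(\rho_0)$ along the segment.

At the branch point $s\to-ig_{11}$, and therefore $I_1\to i\mathcal E_\xi(z_0)$. In the same way, $I_2\to i(X+iY)$ as $w$ approaches the horizon. This proves Eq. (16).

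### 3.4 The exact absorption rate

We take the stationary Killing vector to be $\partial_t=\xi-\Omega_H\partial_\varphi$, with the Kerr value $\Omega_H=a/R^2$. This change of basis shifts $U_{12}$ on the axis by $-2\Omega_H$. The Ernst potential of $\partial_t$ is thus

$$\mathcal E=\mathcal E_\xi+2i\Omega_H(z-z_H)-ia/r_+ ,$$

where the additive constant is chosen as in Kerr. Substituting Eq. (2) and using $a^2=r_+(M-z_H)$ gives, with $y=z/z_H$,

$$\mathcal E_\xi=\frac{z_H(z-z_H)\,(r_+e^{2u}-iay)}{Mr_+\,(z+M-ia\,e^{2u})}.$$

Eq. (16) then yields

$$X+iY=\frac{4M^2r_+(1-y^2)}{r_+e^{2u}-iay}-4iJ(1-y).\tag{18}$$

Its real part and its time derivative are

$$X=\frac{R^4(1-y^2)\,\mathrm{Re}\,e^{2u}}{|r_+e^{2u}-iay|^2},\qquad \dot X+i\dot Y=-\frac{2R^4(1-y^2)\,e^{2u}\,\dot u}{(r_+e^{2u}-iay)^2}.$$

The spin-dependent denominators cancel in Eq. (15), leaving Eq. (3).

Eq. (18) also explains why $u$ is the applied potential. Smoothness of the horizon requires $\partial_y(X+iY)=\mp2R^2$ at $y=\pm1$, which means $u(\pm z_H)=0$. Since $X>0$ between the poles, $u$ is regular on the whole segment occupied by the hole, with $|\mathrm{Im}\,u|<\pi/4$. It vanishes for isolated Kerr and equals $\Phi$ when the hole is removed. In the static case it is the Weyl potential of the external matter, and Eq. (18) reduces to the horizon metric of Geroch and Hartle [19].

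## 4 Matching the horizon to the worldline

### 4.1 Tidal moments

From now on $a=0$ and $R=2M$. Numerical subscripts will denote the order in $q$.

Consider first an axisymmetric tide, with $q_\ell\equiv q_{z\cdots z}$. The axis potential of the full theory is $\Phi=\frac12\ln\frac{z-M}{z+M}+u$. At each perturbative order, the solution is regular outside the horizon and grows as a power. Thus $u$ is a polynomial vanishing at $z=\pm M$, and we can write

$$u=\sum_{\ell\ge2}\hat q_\ell\,p_\ell(z),\qquad p_\ell=\frac{(\ell-2)!\,M^\ell}{\ell!\,(2\ell-1)!!}\,(y^2-1)P_\ell''(y)\Big|_{y=z/M}.\tag{19}$$

Each $p_\ell=z^\ell/\ell!+\cdots$ is even in $M$. We will show that

$$\hat q_\ell=q_\ell+O(q^3),\qquad d\tau/dv=1+O(q^3).\tag{20}$$

On a regular axis, the Weyl coordinate $z$ is arc length in the metric $h_{ij}$. The function $\Phi(z)$ can therefore be compared between the two theories without fixing a gauge. In the EFT it inherits the parity (10).

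The two descriptions may still differ in the origin of $z$, in the normalization and rotation rate of the Killing vector, in the constant in $\chi$, and in the mass parameter. All but the first are scalars or vectors under rotations, so they cannot be linear in $q_L$. At second order they affect only the powers $z^1,z^0,z^{-1},\dots$

Finite-size operators do not interfere. The linear Love numbers vanish [13, 20], and operators cubic in the curvature source only decaying fields at second order. If $z_*$ is the first-order shift of the origin, the large-$z$ expansions thus satisfy

$$\Phi_1^{\rm EFT}=u_1+\frac{z_*M}{z^2-M^2},\qquad \Phi_2^{\rm EFT}=u_2+z_*\,\partial_zu_1+O(z).$$

At first order, the perturbations of the Gauss curvature and of $d\omega$ are proportional to the real and imaginary parts of $\partial_y^2[(1-y^2)u_1]$. For $u_1=p_\ell$ this is a multiple of $P_\ell(y)$. Rotational covariance then forces $\hat q_\ell\propto q_\ell$, and the coefficient of $z^\ell$ sets the constant to one.

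By Eq. (10), $\Phi_1^{\rm EFT}$ is even in $M$, so $z_*$ is odd. Since $\Phi_2^{\rm EFT}$ is also odd, the powers $z^\ell$ with $\ell\ge2$ show that the second-order part of $\hat q_\ell$ is *odd* in $M$.

On the other hand, a product of moments of degrees $\ell_1,\ell_2$ enters $\hat q_\ell$ with the factor $M^{\ell_1+\ell_2-\ell}$, by dimensional analysis. A rotation that exchanges the poles multiplies $q_\ell$ by $(-1)^\ell$. By Eq. (18) it does the same to $\hat q_\ell$. The exponent is therefore *even*, and the second-order part must vanish.

The real part of the $z^0$ term contains only one further unknown, $\ln(dv/d\tau)$, whose second-order part is then odd in $M$. As a scalar, that part is a sum of terms $M^{2\ell}E_LE_L$ and $M^{2\ell}B_LB_L$, so it vanishes too. This establishes Eq. (20).

Now insert Eq. (19) into Eq. (3), and use

$$\int_{-1}^1dy\,(1-y^2)^2P_\ell''P_{\ell'}''=\frac{2\,\delta_{\ell\ell'}}{2\ell+1}\frac{(\ell+2)!}{(\ell-2)!},\qquad |q_L|^2=\frac{(2\ell-1)!!}{\ell!}|q_\ell|^2 .$$

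The result is Eq. (4) for axisymmetric tides.

As checks, $\eta_2=\frac{16}{45}M^6$ reproduces Eq. (1), and $\eta_3=\frac{16}{4725}M^8$ agrees with [10], whose magnetic octupole is $3/4$ of ours.

### 4.2 Generic tides at cubic order

Without symmetry, we write the horizon metric as $\gamma=R^2e^{2S}$ in an orthonormal frame of the unit sphere, whose connection we call $\nabla$. Order by order, diffeomorphisms remove the trace and the magnetic part of $S$. This leaves an electric tensor, $S_{AB}=\nabla_{\langle A}\nabla_{B\rangle}\psi$.

Split the matrix $\nabla_BV^A$ into its symmetric part $\Sigma_V$ and antisymmetric part $N_V$, and define $\mathcal D_VS=V\cdot\nabla S+[S,N_V]$. The formula for the derivative of a matrix exponential gives

$$\hat\sigma\equiv R^{-2}e^{-S}\sigma\,e^{-S}=\frac{\sinh\mathrm{ad}_S}{\mathrm{ad}_S}\big(\dot S+\mathcal D_VS\big)+\cosh(\mathrm{ad}_S)\,\Sigma_V ,\tag{21}$$

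where $\mathrm{ad}_S=[S,\,\cdot\,]$. With the inner product $\langle S,S'\rangle=\int d\Omega\,\mathrm{tr}(S^TS')$, Eq. (13) reads $\dot M=\frac{M^2}{2\pi}\|\hat\sigma\|^2$. For divergence-free $V$, the tensor $\Sigma_V$ is magnetic, and hence orthogonal to $\dot S$.

A generic tide also changes the mass, momentum and spin of the hole at order $q^2$. At that order these are perturbations with $\ell\le1$. They carry no shear, so they first affect $\dot M$ at order $q^4$.

We encode the rest of $\omega_A$, modulo gradients, in a magnetic tensor $Z$. It is defined by $\int d\Omega\,W^A\omega_A=\langle Z,\Sigma_W\rangle$ for all divergence-free $W$ with no $\ell=1$ part. At first order, Eq. (14) gives $\Sigma_{V_1}=\dot Z_1$. Therefore

$$\hat\sigma_1=\dot S_1+\dot Z_1,\qquad \hat\sigma_2=\dot S_2+\Sigma_{V_2}+\mathcal D_{V_1}S_1 .$$

At second order, choose $W=V_1$ in Eq. (14). The advection term is $V_1\cdot\nabla(V_1\cdot\omega_1)$, which integrates to zero. What remains is

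$$\langle\dot Z_2,\dot Z_1\rangle=\langle\hat\sigma_2,\dot Z_1\rangle+\langle\hat\sigma_1,\mathcal D_{V_1}S_1\rangle .$$

This eliminates $V_2$ from $\langle\hat\sigma_1,\hat\sigma_2\rangle$, and the cubic absorption rate becomes

$$\dot M_3=\frac{M^2}{\pi}\Big[\langle\dot S_1,\dot S_2\rangle+\langle\dot Z_1,\dot Z_2\rangle-\langle\dot Z_1,\mathcal D_{V_1}S_1\rangle\Big].\tag{22}$$

The fields $S$ and $Z$ belong to the instantaneous stationary solution. They can be evaluated on its bifurcation surface, which exists in a local extension because $\kappa$ is constant and nonzero [21]. Time reversal preserves the metric of this surface and exchanges its null normals. Thus $S$ is even in $B_L$, while $Z$ and $V_1$ are odd. By Eq. (22), $\dot M_3$ is even in $B_L$.

Now $\dot M_3$ is an $O(3)$-invariant trilinear form in $(q,\dot q,\dot q)$. With an even number of magnetic moments, parity allows only couplings for which $\ell_1+\ell_2+\ell_3$ is even. For each choice of degrees and types there is at most one invariant. It does not vanish on axisymmetric moments, because

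$$\begin{pmatrix}\ell_1&\ell_2&\ell_3\\0&0&0\end{pmatrix}\ne0$$

whenever the sum is even and the triangle inequalities hold. We found $\dot M_3=0$ for all axisymmetric tides, so every coefficient vanishes. This proves Eq. (4) in general.

For a companion of mass $m$ at distance $r$, the coupling $E_{ab}\dot E_{bc}\dot E_{ca}$ would have corrected the horizon flux by a relative amount $M^2m/r^3$. This is third post-Newtonian order. Its coefficient is zero in ordinary dimensional regularization, so no nonlinear dissipative coupling is needed for nonspinning black holes through that order.

### 4.3 Quartic order

Consider an electric tide that is invariant under reflection in two fixed perpendicular planes. This class contains multipoles of every degree. It admits no invariant axial vector, so the hole acquires no spin and $V$ has no $\ell=1$ part.

The instantaneous solutions are static. Hence $\omega_A$ is a gradient, and the left side of Eq. (14) vanishes. That equation is then the stationarity condition for a convex quadratic functional of $V$, so at any tidal strength

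$$\dot M=\frac{M^2}{2\pi}\,\min_{\nabla\cdot V=0}\|\hat\sigma\|^2 .\tag{23}$$

This is the minimum dissipation principle of Stokes flow, applied to the horizon fluid of [14].

For weak tides $V=O(S^2)$, and Eq. (21) gives

$$\|\hat\sigma\|^2=\|\dot S\|^2+\tfrac13\big\|[S,\dot S]\big\|^2+\|\Sigma_V\|^2+2\langle\dot S,\mathcal D_VS\rangle+O(S^5).$$

An integration by parts yields

$$\langle\dot S,\mathcal D_VS\rangle=\int d\Omega\,V^Cf_C,\qquad f_C=\dot S^{AB}\nabla_CS_{AB}-\nabla^A[\dot S,S]_{AC}.\tag{24}$$

Write $V^A=\varepsilon^{AB}\nabla_B\beta$ and $F=\varepsilon^{AB}\nabla_Af_B$, and label their harmonic components by $j$. The terms that depend on $V$ are

$$\sum_{j\ge2}\int d\Omega\left[\frac12\frac{(j+2)!}{(j-2)!}\,\beta_j^2+2\beta_jF_j\right].$$

Minimizing over each $\beta_j$, we find

$$\dot M=\frac{M^2}{2\pi}\Bigg[\|\dot S\|^2+\frac13\big\|[S,\dot S]\big\|^2-2\sum_{j\ge2}\frac{(j-2)!}{(j+2)!}\,\|F_j\|^2\Bigg]+O(S^5).\tag{25}$$

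It remains to express $S$ through the moments. In static axisymmetry, Eq. (18) gives exactly $S=\mathrm{diag}(u,-u)$. By Eq. (20), this has no second-order part. The $3j$ argument of sec. 4.2, applied to the scalar $\psi$, extends that conclusion to all electric tides:

$$S_{AB}=-\sum_{\ell\ge2}\frac{2(\ell-2)!\,M^\ell}{\ell!\,(2\ell-1)!!}\,\nabla_{\langle A}\nabla_{B\rangle}\big(E_Ln^L\big)+O(E^3).\tag{26}$$

The $O(E^3)$ remainder amounts to a cubic redefinition of the moments. Up to this freedom, Eqs. (25) and (26) give the complete quartic rate.

As an example, take a diagonal quadrupole $E_{ab}$. Then $S_1=kT$, where $k=-\frac23M^2$ and $T$ is the traceless projection of $E$ onto the sphere. With $e=E_{ab}n^an^b$ and $b_A=\frac12\nabla_Ae$,

$$\nabla_CT_{AB}=\delta_{AB}b_C-\delta_{CA}b_B-\delta_{CB}b_A .$$

Eq. (24) gives $f=k^2(2T\dot b-4\dot Tb)$. The combination $T\dot b+\dot Tb=-\frac12\nabla\,\mathrm{tr}(T\dot T)$ is a gradient and drops out of $F$. Using $[E,\dot E]=0$, we are left with

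$$f\simeq3k^2\big(T\dot b-\dot Tb\big)=\tfrac94k^2\big(e\,\nabla\dot e-\dot e\,\nabla e\big).$$

Both quartic terms in Eq. (25) are controlled by the function $\Pi=n\cdot(En\times\dot En)$:

$$F=18k^2\,\Pi,\qquad [S_1,\dot S_1]_{AB}=-k^2\,\Pi\,\varepsilon_{AB}.$$

For diagonal matrices, $\Pi$ is $n_1n_2n_3$ times the determinant with rows $(1,1,1)$, $(E_{11},E_{22},E_{33})$ and $(\dot E_{11},\dot E_{22},\dot E_{33})$. It is therefore a pure $j=3$ harmonic. Since $E$ is traceless, the squared determinant equals $3\Delta$, where

$$\Delta=\mathrm{tr}E^2\,\mathrm{tr}\dot E^2-(\mathrm{tr}E\dot E)^2 .$$

From $\int d\Omega\,(n_1n_2n_3)^2=4\pi/105$ we get $\|\Pi\|^2=4\pi\Delta/35$. The last two terms of Eq. (25) thus contribute

$$\frac{M^2}{2\pi}\,k^4\left(\frac23-\frac{27}5\right)\frac{4\pi\Delta}{35}=-\frac{16}{45}M^6\cdot\frac{142}{945}M^4\Delta .\tag{27}$$

The remainder in Eq. (26) enters at this order only through its quadrupole part. By the Cayley–Hamilton theorem, that part has the form $c\,M^4\,\mathrm{tr}E^2\,S_1$. Including its contribution to $\|\dot S\|^2$ gives

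$$c_1=2c-\frac{142}{945},\qquad c_2=4c+\frac{142}{945},\tag{28}$$

which proves Eq. (5). The constant $c$ depends on the scheme. It is zero if the moments are chosen to equal the $\hat q_\ell$ of Eq. (19) in axisymmetry. We have not computed it in minimal subtraction.

Finally, no covariant redefinition $q^\alpha\to q^\alpha+C^\alpha{}_{\beta\gamma}q^\beta q^\gamma+\cdots$ can make the friction linear. To keep the cubic terms zero, $\eta_{\alpha\delta}(0)\,C^\delta{}_{\beta\gamma}$ must be antisymmetric in $\alpha\beta$. It is also symmetric in $\beta\gamma$, so it vanishes. A cubic redefinition changes only $c$, which cancels from $c_2-2c_1$.

Geometrically, $\frac{142}{315}M^4$ is the Gaussian curvature at $E=0$ of the friction metric $\eta_{\alpha\beta}/\eta_2$ on the plane of diagonal quadrupoles. By Eq. (3), the friction metric is exactly flat on axisymmetric electric tides. This part of the black hole's four-point response is therefore visible only when axisymmetry is broken.

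## References

1. W. D. Goldberger, *Effective Field Theory for Compact Binary Dynamics*, arXiv:2212.06677.
2. W. D. Goldberger and I. Z. Rothstein, Phys. Rev. D 73, 104030 (2006), arXiv:hep-th/0511133.
3. A. A. Starobinsky and S. M. Churilov, Sov. Phys. JETP 38, 1 (1974); D. N. Page, Phys. Rev. D 13, 198 (1976).
4. M. V. S. Saketh, Z. Zhou and M. M. Ivanov, arXiv:2307.10391; O. Combaluzier-Szteinsznaider et al., arXiv:2511.02372; S. Chakraborty, M. V. S. Saketh, T. Hinderer and J. Steinhoff, arXiv:2605.00693.
5. M. M. Riva, L. Santoni, N. Savić and F. Vernizzi, arXiv:2312.05065; S. Iteanu et al., arXiv:2410.03542.
6. J. Parra-Martinez and A. Podo, *Naturalness of vanishing black-hole tides*, arXiv:2510.20694.
7. O. Combaluzier-Szteinsznaider et al., arXiv:2410.10952; A. Kehagias and A. Riotto, arXiv:2410.11014; *Nonlinear Love symmetry of the Kerr black hole*, arXiv:2612.29245.
8. B. Bucciotti, arXiv:2611.25059; A. Zhang, arXiv:2612.01349.
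9. B. Bucciotti, J. Redondo-Yuste, Z. Zhong, A. Kuntz and V. Cardoso, arXiv:2609.20934.
10. E. Poisson and I. Vlasov, *Geometry and dynamics of a tidally deformed black hole*, arXiv:0910.4311, Eq. (1.5).
11. E. Poisson and E. Corrigan, arXiv:1804.01848, sec. X.
12. D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. 108, 190602 (2012).
13. B. Kol and M. Smolkin, arXiv:1107.3764.
14. T. Damour, in *Proceedings of the Second Marcel Grossmann Meeting* (1982); R. H. Price and K. S. Thorne, Phys. Rev. D 33, 915 (1986); E. Gourgoulhon and J. L. Jaramillo, Phys. Rept. 423, 159 (2006).
15. S. W. Hawking and J. B. Hartle, Commun. Math. Phys. 27, 283 (1972); see also I. Booth and S. Fairhurst, Phys. Rev. Lett. 92, 011102 (2004).
16. A. Aceña, S. Dain and M. E. Gabach Clément, arXiv:1012.2413.
17. J. Fletcher and N. M. J. Woodhouse, in *Twistors in Mathematics and Physics* (Cambridge, 1990); P. Tod, arXiv:2411.02096.
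18. V. A. Belinski and V. E. Zakharov, Sov. Phys. JETP 50, 1 (1979). For integration along the rods, see G. Neugebauer and R. Meinel, arXiv:gr-qc/0304086, and J. Lucietti and F. Tomlinson, arXiv:2008.12761.
19. R. Geroch and J. B. Hartle, J. Math. Phys. 23, 680 (1982).
20. T. Damour and A. Nagar, arXiv:0906.0096; T. Binnington and E. Poisson, arXiv:0906.1366.
21. I. Rácz and R. M. Wald, Class. Quantum Grav. 9, 2643 (1992).
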